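\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{eg}{Example}
\DeclareMathOperator{\cav}{cav}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\bar\lambda}

\begin{document}

\title{Persuading a Forward-Looking Agent: An Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal discloses information about a fixed state to a forward-looking agent whose actions she observes. We solve this problem for arbitrary finite sets of states and actions, stationary preferences and discount rates, whether the agent acts repeatedly or stops once. As periods shorten, her value converges to the smallest function that admits, at each belief, one price at which she gains neither from selling information nor from buying an action. One pass of static concavifications, in decreasing order of price, computes this function. It assigns each belief an \emph{index} that determines the agent's action and rises as information is released. The solution rests on a reduction, valid without stationarity, that eliminates promised utility. In three applications, we show that subgame-perfect equilibria without intertemporal commitment approach the commitment value, reduce a general class of binary problems to an initial value problem, and solve a many-state model of advertising in closed form.
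\end{abstract}

\noindent\textbf{Keywords:} dynamic persuasion, concavification, index policies, optimal stopping, commitment\\
\textbf{JEL Classification:} C73, D82, D83

\section{Introduction}

Someone who controls information can use it to change a decision-maker's mind, and she can also use it to pay him. A platform shares what it knows with users who sit through its advertisements. A senior partner briefs the associates who take her cases. An expert keeps a client by releasing her findings in installments. The two uses compete, because each disclosure improves the decision-maker's outside option and shrinks what is left to offer. What should she disclose, when, and what should she ask for in return?

When the agent acts once, concavification answers the question for all preferences (Kamenica and Gentzkow, 2011). No comparable answer has been available when he looks ahead. The recursive approach tracks both a belief and a promised utility, and has been solved for particular payoffs (Zhao, Mezzetti, Renou and Tomala, 2024). For stopping problems, Koh, Sanguanmoo and Zhong (2024) give a general first-order condition. Their analytical solutions start from a conjecture about the support of the optimum, and their method does not cover repeated actions.

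\medskip\noindent\textbf{Outline of contribution.} We study an agent who faces a dynamic decision problem and learns about a fixed state only from the principal.

\emph{A general solution.} We first show that the principal never needs to owe the agent anything for more than one period. Her value therefore satisfies a recursion with no promised utility (Theorem~\ref{thm:reduction}).

Our main result removes time as well, when preferences are stationary. Let $U$ be the agent's indirect utility. Let $H_\lambda$ be the principal's flow payoff if she can buy any action by making up the agent's loss, at price $\lambda$ per unit of his utility. As periods shorten, her value converges to the smallest function $W$ such that every belief $\mu$ has a price $\lambda\ge0$ with
\[
W(\mu)\ge H_\lambda(\mu)\qquad\text{and}\qquad \cav(W+\lambda U)(\mu)=(W+\lambda U)(\mu).
\]
Static persuasion imposes the first condition at $\lambda=\infty$ and the second at $\lambda=0$. Dynamic persuasion imposes both at the same price. We compute $W$ by lowering the price once, from a high level to zero, with an explicit error bound (Theorem~\ref{thm:value}). The calculation requires no conjecture and no fixed point. The price at which it settles the value of a belief is the index of that belief (Theorem~\ref{thm:index}).

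\emph{Application 1: Persuasion without commitment.} Suppose the principal chooses each period's public experiment afresh, so that she can always refuse to pay for yesterday's action. In every stationary problem, her best subgame-perfect payoff converges to the same $W$ (Theorem~\ref{thm:commit}).

\emph{Application 2: Binary states.} Take two states, reversible actions and an agent at least as patient as the principal. For all payoffs, $W$ is obtained from an ordinary differential equation with a known initial condition (Theorem~\ref{thm:binary}).

\emph{Application 3: Sponsored recommendations.} For any number of states, we solve a model in which a platform trades advice for purchases of sponsored products (Theorem~\ref{thm:ads}).

\subsection{Related literature}

\paragraph{Persuasion and stopping.} Our starting point is Koh, Sanguanmoo and Zhong (2024), who concavify a payoff augmented by a multiplier on the agent's continuation incentive. Their multiplier is indexed by time, whereas ours is indexed by the belief. Koh and Sanguanmoo (2024) introduced the idea of exhausting the agent's surplus with interim disclosures. They use it to make stopping policies sequentially optimal at histories of positive probability. Theorem~\ref{thm:reduction} carries that idea to general decision problems. Ely and Szydlowski (2020), Orlov, Skrzypacz and Zryumov (2020), Saeedi, Shen and Shourideh (2024) and Liu (2025) solve particular stopping problems.

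\paragraph{Information as a reward.} Ely (2017) and Renault, Solan and Vieille (2017) study myopic agents. The closest paper with a forward-looking agent who acts repeatedly is Zhao et al.\ (2024). They assume two states, a common discount factor, and a principal who gains from only one action. Their optimal policy leaves the agent indifferent whenever he takes that action. Ball (2023) solves a Gaussian-quadratic model with an evolving state. He observes that a one-period pause in disclosure is a sufficient punishment when obedience binds, and we borrow this punishment. His implementation keeps one-period commitment to action-contingent signals, which Theorem~\ref{thm:commit}(a) drops. Kaya (2023) studies information as payment for effort without long-term commitment.

\paragraph{Methods.} Theorem~\ref{thm:reduction} is an informational counterpart of the sufficiency of short-term contracts in Fudenberg, Holmstr\"om and Milgrom (1990). Concavifying a Lagrangian is familiar from Le Treust and Tomala (2019) and Doval and Skreta (2024). Rising Pareto weights appear in Harris and Holmstr\"om (1982) and Marcet and Marimon (2019). Computing the largest index first recalls the bandit algorithm of Varaiya, Walrand and Buyukkoc (1985).

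\section{The Framework}

\subsection{Model}

\paragraph{Primitives.} The state $\theta$ lies in a finite set $\Theta$ and never changes. In each period $t=0,1,\dots$ an agent (he) takes an action $a_t$ from a finite set $A$. The feasible paths form a nonempty closed set $Z\subseteq A^{\mathbb N}$. The agent's payoff $u(\theta,z)$ and the payoff $v(\theta,z)$ of the principal (she) are continuous in the product topology. We extend both linearly to beliefs $\mu\in\Delta(\Theta)$. A history $h$ is a finite initial segment of a feasible path. We write $Z(h)$ for the feasible paths that extend it, $A(h)$ for the feasible next actions, and $h_t=(a_0,\dots,a_{t-1})$.

\paragraph{Information.} Each period begins with a signal. The principal commits to its distribution as a function of the state and of past signals and actions. The agent receives no other information and best responds, breaking ties in her favor. The joint law of $(\theta,z)$ under any best response to any such commitment is \emph{implementable}. For the problem that starts at history $h$ with prior $\mu$, let $W_h(\mu)$ be her value. The agent's value without information is the continuous convex function
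\[
U_h(\mu):=\max_{z\in Z(h)}u(\mu,z).
\]

\paragraph{Splittings.} A \emph{splitting} of $\mu$ is a finite lottery over beliefs with mean $\mu$, and $\cav f(\mu)$ is the supremum of $\E f$ over such lotteries. If $f$ is bounded and upper semicontinuous, the supremum is attained and $\cav f$ is continuous. The operator $\cav$ is nonexpansive in the supremum norm. The belief concentrated on $\theta$ is $\one_\theta$.

\subsection{The reduced problem}

A \emph{plan} is a process $(\mu_t,a_t)$ on a finitely branching event tree, where $(\mu_t)$ is a martingale whose mean is the prior and $(a_t)\in Z$. Every plan can be generated by signals, with $\mu_t$ the posterior at which $a_t$ is taken. A plan is \emph{paid up} if, at every node,
\begin{equation}\label{PU}
\E_t\,U_{h_{t+1}}(\mu_{t+1})\ \ge\ U_{h_t}(\mu_t).\tag{PU}
\end{equation}
In words, the next signal alone compensates the agent for his current action.

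\begin{thm}[Promised utility is redundant]\label{thm:reduction}
\leavevmode
\begin{enumerate}[(a)]
\item Every paid-up plan is implementable. Conversely, the payoffs of every implementable law are generated by a plan in which \eqref{PU} always holds with equality and each signal has at most $|\Theta|+2$ realizations.
\item The values $W_h$ are attained and satisfy
\[
W_h=\cav\,\max_{a\in A(h)}\ \inf_{\lambda\ge0}\big\{\cav(W_{ha}+\lambda U_{ha})-\lambda U_h\big\}.
\]
\end{enumerate}
\end{thm}
\begin{proof}See Appendix~\ref{app:reduction}.\end{proof}

If the agent has a surplus, the principal can tell him more about her future recommendations without changing them. This raises his outside option until the surplus is gone.

For the stopping model of Koh, Sanguanmoo and Zhong (2024) on dates $0,\dots,T$, with indirect utilities $U_t$ and $V_t$, part (b) reads
\[
W_T=\cav V_T,\qquad W_t=\cav\max\Big\{V_t,\ \inf_{\lambda\ge0}\big[\cav(W_{t+1}+\lambda U_{t+1})-\lambda U_t\big]\Big\}.
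\]
Backward induction on beliefs thus handles arbitrary time preferences.

\paragraph{Stationary problems.} From now on each action is either \emph{reversible} or \emph{irreversible}. An irreversible action, once taken, is repeated forever. Payoffs are
\[
(1-\beta)\sum_t\beta^t u(\theta,a_t)\qquad\text{and}\qquad(1-\delta)\sum_t\delta^t v(\theta,a_t),
\]
with $\beta,\delta\in(0,1)$ and arbitrary flow payoffs. This covers repeated decisions, stopping problems and mixtures of the two. Define
\[
U(\mu):=\max_a u(\mu,a),\quad c(\mu,a):=U(\mu)-u(\mu,a),\quad V(\mu):=\max\{v(\mu,a):c(\mu,a)=0\}.
\]
Thus $c$ is the agent's regret, and $\cav V$ is the value of static persuasion. Set
\[
C:=\max_{\mu,a}c(\mu,a),\qquad\eta:=\frac{1-\beta}{\beta},\qquad\kappa:=\frac{\delta\eta}{1-\delta}.
\]
The number $\kappa$ measures the agent's relative impatience, and equals $1$ when $\beta=\delta$. We hold $\kappa$ fixed and write $W_\delta$ for the principal's value. Then $\eta=\kappa(1-\delta)/\delta$ vanishes as $\delta\to1$.

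Information is irrelevant after an irreversible action, so we assume that none is given. Condition \eqref{PU} then says that irreversible actions are taken only when $c=0$, and that
\begin{equation}\label{pay}
\E_tU(\mu_{t+1})-U(\mu_t)\ \ge\ \eta\,c(\mu_t,a_t).
\end{equation}
We call $\E U(\nu)-U(\mu)\ge0$ the \emph{gain} of a splitting of $\mu$ into beliefs $\nu$.

\subsection{Prices and the value}

For $\lambda\ge0$ let
\[
H_\lambda(\mu):=\max\big\{v(\mu,a)-\kappa\lambda c(\mu,a):\ a\text{ is reversible or }c(\mu,a)=0\big\}.
\]
This function is upper semicontinuous in $\mu$. It is nonincreasing and $\kappa C$-Lipschitz in $\lambda$, and it decreases pointwise to $H_\infty:=V$.

\begin{defi}
A number $\lambda\in[0,\infty)$ is a \emph{price} of $f:\Delta(\Theta)\to\R$ at $\mu$ if
\begin{align}
f(\mu)&\ge H_\lambda(\mu),\tag{A}\label{A}\\
f(\mu)+\lambda U(\mu)&=\cav(f+\lambda U)(\mu).\tag{B}\label{B}
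\end{align}
A bounded function is \emph{priced} if it has a price at every belief.
\end{defi}

Think of $f$ as the principal's value. Condition \eqref{B} says that delivering a unit of gain costs her at least $\lambda$. Condition \eqref{A} says that, at this cost, no action yields her more than $f(\mu)$.

\paragraph{The sweep.} Since $\Theta$ and $A$ are finite, we can fix $\lb>0$ such that
\begin{equation}\label{lbar}
v(\theta,a)-\min\{1,\kappa\}\,\lb\,c(\one_\theta,a)\le V(\one_\theta)\quad\text{for all }\theta,a.
\end{equation}
Choose $N\ge1$, and put $\varepsilon=\lb/N$ and $\lambda_k=k\varepsilon$. Start from $f_{N+1}:=V$. For $k=N,N-1,\dots,0$ compute
\begin{equation}\label{sweep}
\psi_k:=\cav(f_{k+1}+\lambda_kU)-\lambda_kU,\qquad f_k:=\min\{H_{\lambda_k},\psi_k\}.
\end{equation}
The output is $W^N:=\psi_0$. It depends on the discount factors only through $\kappa$.

\paragraph{Ladders.} The sweep also produces a policy. A \emph{rung} specifies a belief $\nu$ and an action $a$. On a rung of height $0$, we have $c(\nu,a)=0$, the agent takes $a$ forever, and nothing is disclosed. On a rung of positive height, $a$ is reversible and $c(\nu,a)>0$. Such a rung comes with a splitting of $\nu$ into rungs of smaller height, whose gain is $G\ge\eta c(\nu,a)$. The agent takes $a$, and after each period the principal runs the splitting with probability $\eta c(\nu,a)/G$. A \emph{ladder} is a splitting of the prior into rungs. Every ladder satisfies \eqref{pay} with equality.

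\begin{thm}[The value of dynamic persuasion]\label{thm:value}
In every stationary problem there is a smallest priced function $W$. It is continuous and concave. For every $\delta$ and $N$:
\begin{enumerate}[(a)]
\item $W-\lb C\eta\le W_\delta\le W$;
\item $W^N\le W\le W^N+\kappa C\lb/N$;
\item at every prior $\mu$, a ladder with rungs of height at most $N$ gives the principal at least $W^N(\mu)-\lb C\eta$.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix~\ref{app:value}.\end{proof}

The number of concavifications needed for a given accuracy does not grow as periods shorten, and neither does the number of disclosures. With discount rates $r_A,r_P$ and period length $\Delta$, we have $\kappa=(e^{r_A\Delta}-1)/(e^{r_P\Delta}-1)\to r_A/r_P$. The sweep is nonexpansive in $H$, so $W$ is continuous in $\kappa$. The frequent-action limit is therefore $W$ at $\kappa=r_A/r_P$.

Since $W\ge\cav V$, static persuasion is optimal in the limit at all priors if and only if $\cav V$ is priced.

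\begin{eg}[Working and quitting]
Let $\mu\in[0,1]$. Working gives the agent $\mu-\frac12$ and the principal $1$. Quitting gives both zero. Then $\cav V=\min\{2\mu,1\}$, and $\cav V+2U$ is affine. Condition \eqref{B} holds everywhere at $\lambda=2$, and fails on $(0,\frac12)$ for larger $\lambda$. On that interval \eqref{A} requires $\kappa\lambda\ge2$, and elsewhere it holds at $\lambda=2$ if $\kappa\ge1$. So $W=\cav V$ exactly when $\kappa\ge1$, in agreement with Liu (2025).
\end{eg}

\subsection{The index}

Define $\Phi_\lambda:=\cav(W+\lambda U)$ and
\[
R_\lambda:=\{\mu:\Phi_\lambda(\mu)\le H_\lambda(\mu)+\lambda U(\mu)\}.
\]
The \emph{index} of $\mu\in R_0$ is $I(\mu):=\sup\{\lambda:\mu\in R_\lambda\}\in[0,\infty]$.

\begin{thm}[Index theorem]\label{thm:index}
The sets $R_\lambda$ are closed, decrease in $\lambda$, and contain every $\one_\theta$. Moreover:
\begin{enumerate}[(a)]
\item $W(\mu)=H_{I(\mu)}(\mu)$ on $R_0$. When $I(\mu)$ is finite, it is a price of $W$ at $\mu$.
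\item $\Phi_\lambda=W+\lambda U$ on $R_\lambda$. For every $\mu$, some splitting supported on $R_\lambda$ attains $\Phi_\lambda(\mu)$.
\item If all actions are reversible and $\kappa\le1$, the complement of $R_\lambda$ is convex.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix~\ref{app:value}.\end{proof}

The theorem describes a rule. The principal first splits the prior into $R_0$. At belief $\mu$ she asks for the available action that maximizes $v+\kappa I(\mu)u$. She pays with disclosures that cost her $I(\mu)$ per unit of gain, and these lead to beliefs with a weakly higher index. She thus spends her cheapest information first, and the agent's interests count for more as time passes. In case (c), beliefs move outward through a nested family of convex sets.

At some beliefs the cost $I(\mu)$ is reached only in the limit of small disclosures, so the rule is a limiting description. It has two exact counterparts. Ladders follow it on a grid of prices and are nearly optimal. Conversely, identity \eqref{loss} in the appendix writes the shortfall of any paid-up plan as a sum of nonnegative terms, which measure its initial error and its errors in actions, disclosures and payments.

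\section{Application 1: Persuasion without Commitment}

\subsection{Setup}

In the \emph{game without commitment}, each period has three steps. The principal publicly chooses an experiment, meaning any Borel distribution of posteriors whose mean is the current belief. A posterior is drawn and observed by both players. The agent then acts. A public randomization device is observed before each step, and flow payoffs are evaluated at the current posterior.

In the \emph{game with one-period contracts}, the principal instead announces two splittings in each period. The first is run before the agent acts. The second is run afterward, and may depend on the first realization and on his action.

\subsection{Commitment has no value in the limit}

Let $D:=\max v-\min v$ be the range of the principal's flow payoff.

\begin{thm}[No commitment gap]\label{thm:commit}
Fix any stationary problem and any prior $\mu$.
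\begin{enumerate}[(a)]
\item For every $N$, the game without commitment has a subgame-perfect equilibrium in which the principal earns at least
\[
W(\mu)-\kappa C\lb/N-\lb C\eta-N(1-\delta)D.
\]
No equilibrium gives her more than $W_\delta(\mu)$. The value of commitment is therefore $O(\sqrt{1-\delta})$, uniformly in $\mu$.
\item For every $\delta$, the game with one-period contracts has a Markov perfect equilibrium, with the belief as its state, in which she earns exactly $W_\delta(\mu)$.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix~\ref{app:commit}.\end{proof}

\subsection{Discussion}

The obstacle in part (a) is unraveling. The principal would not make a costly payment that she knew to be the last, so the agent would not work for it. On a ladder she only ever owes a small chance of disclosure. This costs her $O(1-\delta)$ and usually leaves the relationship unchanged. She therefore pays unless her punishment is nearly as good for her as the rung. In that case the punishment can replace the rung at little loss.

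Stationarity cannot be dropped. Zero surplus removes the principal's wish to revise a plan on its path, but it does not make her silence credible off the path.

\begin{eg}[A threat that fails]
Two states, $\ell$ and $r$, are equally likely. The agent guesses once, at date $0$ or date $1$, and earns $1$ if he is right. At date $0$ the principal earns $2$ from the guess $r$ and $0$ from the guess $\ell$. At date $1$ she shares his payoff. With commitment she stays silent and earns $2$. In either game above she can secure $1$ at date $1$, so in any subgame-perfect equilibrium a guess at that date is correct. The agent therefore guesses $r$ at date $0$ only when certain, and she earns at most $3/2$.
\end{eg}

\section{Application 2: Binary States}

\subsection{Setup}

Let there be two states, so that beliefs lie in $[0,1]$. Suppose that all actions are reversible, $\kappa\le1$, and $U$ is not affine. Take $\lb$ strictly above some positive number satisfying \eqref{lbar}. The function
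\[
g_\lambda:=H_\lambda+\lambda U=\max_a\{v(\cdot,a)+\kappa\lambda u(\cdot,a)\}+(1-\kappa)\lambda U
\]
is convex. Hence, for affine $\ell$, the set $J(\ell,\lambda):=\{\mu\in[0,1]:g_\lambda(\mu)<\ell(\mu)\}$ is an interval. When it is nonempty, let $\chi(\ell,\lambda)$ be the affine function that agrees with $U$ at its two endpoints. The full-information line is
\[
F_\lambda(\mu):=\sum_\theta\mu(\theta)\,(V+\lambda U)(\one_\theta).
\]

\subsection{Solution}

\begin{thm}[Binary persuasion]\label{thm:binary}
Solve
\[
\frac{d\ell_\lambda}{d\lambda}=\chi(\ell_\lambda,\lambda),\qquad \ell_{\lb}=F_{\lb},
\]
downward from $\lb$ for as long as $\lambda>0$ and $J(\ell_\lambda,\lambda)\ne\emptyset$. The solution is unique. On its maximal interval $(\lambda_*,\lb]$, the set $J(\ell_\lambda,\lambda)$ is an open interval $(p_\lambda,q_\lambda)$ equal to the complement of $R_\lambda$, and
\[
W=\inf_{\lambda_*<\lambda\le\lb}\ (\ell_\lambda-\lambda U).
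\]
\end{thm}
\begin{proof}See Appendix~\ref{app:apps}.\end{proof}

\subsection{Discussion}

Disclosures at price $\lambda$ send interior beliefs to $p_\lambda$ or $q_\lambda$, and these two paths spread apart as the price rises. When both paths are interior, news moves the belief between them. This resembles the suspense stage of Koh, Sanguanmoo and Zhong (2024). When one path lies at $0$ or $1$, news in that direction is conclusive, as in their targeting stage and in Zhao et al.\ (2024). The differential equation determines which pattern occurs and when it changes.

\section{Application 3: Sponsored Recommendations}

\subsection{Setup}

One of $n\ge2$ product categories suits a consumer. In each period he picks a category and either its plain or its sponsored version. In the right category these give him $1$ and $\alpha\in[0,1)$ respectively. In a wrong category both give $0$. A platform earns $1$ from a sponsored choice and $0$ from a plain one, so static persuasion earns nothing. Sponsored choices are reversible, and plain choices may be of either kind. When they are irreversible and $\alpha=0$, the platform is simply trying to keep the consumer waiting.

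Let $x_1\ge\dots\ge x_n$ be the ordered prior probabilities, and put $\gamma:=\kappa(1-\alpha)$. Then $U=x_1$ and $H_\lambda=\max\{0,1-\gamma\lambda U\}$.

\subsection{Optimal disclosure}

\begin{thm}[Sponsored recommendations]\label{thm:ads}
If $\gamma\le1$, then $W=1-x_1^{1/\gamma}$. If $\gamma\ge1$, then
\[
W=1-\sum_{j=1}^n\frac{j\gamma}{\gamma+j-1}\,(z_j-z_{j+1}),\qquad z_j:=x_j\prod_{i=2}^{j-1}\Big(\frac{x_j}{x_i}\Big)^{1/\gamma},
\]
where $z_{n+1}:=0$, and $z_j:=0$ if $x_j=0$.
\end{thm}
\begin{proof}See Appendix~\ref{app:apps}.\end{proof}

The proof gives policies that attain these values in the limit. When $\gamma\le1$, inconclusive news raises the consumer's confidence at a constant proportional rate, much as an apprentice's knowledge grows in Garicano and Rayo (2017). When $\gamma\ge1$, all news is conclusive. The platform confirms the likeliest categories first, so that silence levels the consumer's belief. Saeedi et al.\ (2024) find a related division by patience in a binary waiting problem.

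For an illustration, take two equally likely categories, equal discounting and $\alpha=\frac12$. The platform's value is $3/4$. Silence followed by full disclosure earns at most $2/3$.

\section{Extensions}

\paragraph{Different priors.} Suppose the agent has a full-support prior $\mu$ and the principal has a commonly known prior $\mu^P$. Following Alonso and C\^amara (2016), replace $v(\theta,\cdot)$ by $v(\theta,\cdot)\mu^P(\theta)/\mu(\theta)$. This preserves her ex ante payoff, so Theorems~\ref{thm:reduction}--\ref{thm:index} and~\ref{thm:binary} apply. If $\mu^P$ has full support, it multiplies her continuation payoff at each history by a positive number, so Theorem~\ref{thm:commit} applies too.

\paragraph{What is not covered.} The proof of Theorem~\ref{thm:reduction} lets the principal disclose today anything she could disclose later. This fails if the state evolves or if public news arrives that she cannot foresee. We also do not treat infinite state spaces, hidden actions or privately informed agents.

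\section{Conclusion}

Persuading a forward-looking agent about a fixed state reduces to attaching a price to each belief. In stationary problems, a single descending pass of concavifications finds these prices, the principal's limit value, and a nearly optimal policy. When periods are short, she can approach that value without intertemporal commitment. Whether a similar index exists for an evolving state remains open.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Alonso, R. and O. C\^amara (2016). Bayesian persuasion with heterogeneous priors. \emph{Journal of Economic Theory} 165.
\item Ball, I. (2023). Dynamic information provision: Rewarding the past and guiding the future. \emph{Econometrica} 91.
\item Doval, L. and V. Skreta (2024). Constrained information design. \emph{Mathematics of Operations Research} 49.
\item Ely, J. (2017). Beeps. \emph{American Economic Review} 107.
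\item Ely, J. and M. Szydlowski (2020). Moving the goalposts. \emph{Journal of Political Economy} 128.
\item Fudenberg, D., B. Holmstr\"om and P. Milgrom (1990). Short-term contracts and long-term agency relationships. \emph{Journal of Economic Theory} 51.
\item Garicano, L. and L. Rayo (2017). Relational knowledge transfers. \emph{American Economic Review} 107.
\item Harris, C., P. Reny and A. Robson (1995). The existence of subgame-perfect equilibrium in continuous games with almost perfect information: A case for public randomization. \emph{Econometrica} 63.
\item Harris, M. and B. Holmstr\"om (1982). A theory of wage dynamics. \emph{Review of Economic Studies} 49.
\item Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.
\item Kaya, A. (2023). Paying with information. \emph{Theoretical Economics} 18.
\item Koh, A. and S. Sanguanmoo (2024). Attention capture. arXiv:2209.05570.
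\item Koh, A., S. Sanguanmoo and W. Zhong (2024). Persuasion and optimal stopping. arXiv:2406.12278.
\item Le Treust, M. and T. Tomala (2019). Persuasion with limited communication capacity. \emph{Journal of Economic Theory} 184.
\item Liu, C. (2025). Motivating effort with information about future rewards. arXiv:2110.05643.
\item Makris, M. and L. Renou (2023). Information design in multistage games. \emph{Theoretical Economics} 18.
\item Marcet, A. and R. Marimon (2019). Recursive contracts. \emph{Econometrica} 87.
\item Myerson, R. (1986). Multistage games with communication. \emph{Econometrica} 54.
\item Orlov, D., A. Skrzypacz and P. Zryumov (2020). Persuading the principal to wait. \emph{Journal of Political Economy} 128.
\item Renault, J., E. Solan and N. Vieille (2017). Optimal dynamic information provision. \emph{Games and Economic Behavior} 104.
\item Saeedi, M., Y. Shen and A. Shourideh (2024). Getting the agent to wait. arXiv:2407.19127.
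\item Varaiya, P., J. Walrand and C. Buyukkoc (1985). Extensions of the multiarmed bandit problem: The discounted case. \emph{IEEE Transactions on Automatic Control} 30.
\item Zhao, W., C. Mezzetti, L. Renou and T. Tomala (2024). Contracting over persistent information. \emph{Theoretical Economics} 19.
\end{list}}

\appendix

\section{Proof of the Reduction}\label{app:reduction}

Let $K(h)$ be the set of probability measures $P$ on $\Theta\times Z(h)$, with any marginal $\mu_P$ on $\Theta$, such that
\begin{equation}\label{OC}
\int_{\Theta\times Z(h'a)}\big[u(\theta,z)-u(\theta,z')\big]\,P(d\theta,dz)\ge0\tag{OC}
\end{equation}
for every $h'$ that equals or extends $h$, every $a\in A(h')$ and every $z'\in Z(h')$. The sets $Z(h'a)$ are both open and closed in $Z$, so $K(h)$ is convex and weakly compact. The first lemma is the usual revelation principle (Myerson, 1986; Makris and Renou, 2023).

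\begin{lem}\label{lem:rev}
A law $P$ is implementable from history $h$ and prior $\mu_P$ if and only if $P\in K(h)$.
\end{lem}
\begin{proof}
The agent can follow his strategy until it prescribes $a$ after $h'$, and switch to $z'$ at that point. This gives necessity. For sufficiency, the principal draws $z$ from $P(\cdot\mid\theta)$, recommends its entries one at a time, and falls silent after any disobedience. A pure strategy that first disobeys at recommendation $a$ after $h'$ then follows a fixed path $z'\in Z(h')$. The events of first disobedience are disjoint and countable in number, and by \eqref{OC} the agent gains on none of them.
\end{proof}

Define the surplus $S_h(P):=\int u\,dP-U_h(\mu_P)$. It is continuous in $P$. Summing \eqref{OC} over $a$ shows that $S_h\ge0$ on $K(h)$. Two further facts follow directly from \eqref{OC}.
\begin{enumerate}[(i)]
\item If $P\in K(h)$, then so is its conditional law given any next action of positive probability.
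\item A law whose next action is surely $a$ belongs to $K(h)$ if and only if it belongs to $K(ha)$ and has $S_h\ge0$.
\end{enumerate}

\begin{lem}\label{lem:extreme}
Every extreme point $P$ of $K(h)$ has a deterministic next action and satisfies $S_h(P)=0$.
\end{lem}
\begin{proof}
By (i), the next action is deterministic. Call it $a$, and suppose that $S_h(P)>0$. If $P$ were the midpoint of a nondegenerate segment in $K(ha)$, then $S_h$ would be positive on a short subsegment around $P$. By (ii) this subsegment would lie in $K(h)$, which is impossible. So $P$ is extreme in $K(ha)$. Since $U_{ha}\le U_h$, we also have $S_{ha}(P)\ge S_h(P)>0$.

Repeating the argument shows that $P$ is concentrated on one path $z$. But then $\int u\,dP=u(\mu_P,z)\le U_h(\mu_P)$, a contradiction.
\end{proof}

Let $E(h):=\{(\mu_P,\int u\,dP,\int v\,dP):P\in K(h)\}$. This set is compact and convex, of dimension at most $|\Theta|+1$.

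\begin{lem}\label{lem:decomp}
Every point of $E(h)$ is a convex combination of at most $|\Theta|+2$ points of the form $(\nu,U_h(\nu),w)\in E(h)\cap E(ha)$, where $a$ may vary with the point.
\end{lem}
\begin{proof}
By the theorems of Minkowski and Carath\'eodory, it suffices to consider an extreme point of $E(h)$. Its preimage is a nonempty compact face of $K(h)$. By the Krein--Milman theorem, this face contains an extreme point of $K(h)$. Apply Lemma~\ref{lem:extreme} and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By uniform continuity, the oscillations of $u(\theta,\cdot)$ and $v(\theta,\cdot)$ on $Z(h_t)$ vanish uniformly as $t\to\infty$.

(a) In a paid-up plan, $U_{h_t}(\mu_t)$ is a bounded submartingale converging to $u(\mu_\infty,z)$, where $\mu_\infty=\lim\mu_t$. Hence $\E_t\,u(\theta,z)\ge U_{h_t}(\mu_t)$. Averaging over the nodes that share $(h_t,a_t)$ gives \eqref{OC}.

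Conversely, take $(\mu,y,w)\in E(\emptyset)$. Use Lemma~\ref{lem:decomp} to draw a triple $(\mu_0,y_0,w_0)$ and its action $a_0$. This triple lies in $E(h_1)$, so we can apply the lemma again, and so on. We obtain a bounded martingale $(\mu_t,y_t,w_t)\in E(h_{t+1})$ with $y_t=U_{h_t}(\mu_t)$. Thus \eqref{PU} holds with equality. Membership in $E(h_{t+1})$ gives $y_t-u(\mu_t,z)\to0$ and $w_t-v(\mu_t,z)\to0$, where $z$ is the realized path. The plan's payoffs are therefore $(y,w)$.

(b) We have $W_h(\mu)=\max\{w:(\mu,y,w)\in E(h)\}$, which is attained by compactness. By (i) and (ii), $W_h=\cav\max_aB_a$, where
\[
B_a(\nu):=\max\{w:(\nu,y,w)\in E(ha),\ y\ge U_h(\nu)\}
\]
and $\max\emptyset=-\infty$. The section of $E(ha)$ at $\nu$ is nonempty, compact and convex. By the minimax theorem,
\[
B_a(\nu)=\inf_{\lambda\ge0}\Big[\max_{(\nu,y,w)\in E(ha)}(w+\lambda y)-\lambda U_h(\nu)\Big].
\]
By Lemma~\ref{lem:decomp}, the inner maximum is at most $\cav(W_{ha}+\lambda U_{ha})(\nu)$. It is also at least this large: after any splitting of $\nu$ the principal can use optimal laws, and these give the agent at least $U_{ha}$.
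\end{proof}

\section{Proofs for the Value and the Index}\label{app:value}

\begin{lem}[Upper bound]\label{lem:upper}
If $f$ is priced, then $W_\delta\le f$.
\end{lem}
\begin{proof}
Take a paid-up plan from prior $\mu$ with payoff $w$. Let $\xi_t$ be a price of $f$ at $\mu_t$, and abbreviate $v_t=v(\mu_t,a_t)$ and $c_t=c(\mu_t,a_t)$. Then
\begin{align}
f(\mu)-w={}&\big[f(\mu)-\E f(\mu_0)\big]+\E\sum_t\delta^t\Big\{(1-\delta)\big[f(\mu_t)-v_t+\kappa\xi_tc_t\big]\notag\\
&\quad+\delta\big[(f+\xi_tU)(\mu_t)-\E_t(f+\xi_tU)(\mu_{t+1})\big]\notag\\
&\quad+\delta\xi_t\big[\E_tU(\mu_{t+1})-U(\mu_t)-\eta c_t\big]\Big\}.\label{loss}
\end{align}
Indeed, $\delta\eta=(1-\delta)\kappa$, so the expression in braces equals $f(\mu_t)-(1-\delta)v_t-\delta\E_tf(\mu_{t+1})$, and the sum telescopes. The first bracket is nonnegative by \eqref{B} and the convexity of $U$. The other three are nonnegative by \eqref{A}, \eqref{B} and \eqref{pay}. By Theorem~\ref{thm:reduction}, a paid-up plan attains $W_\delta(\mu)$.
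\end{proof}

\begin{lem}[The sweep is nearly priced]\label{lem:sweep}
The function $W^N+\kappa C\varepsilon$ has a price in $[0,\lb]$ at every belief. Moreover, for $0\le k\le N$,
\begin{equation}\label{ids}
f_k=\min\{H_{\lambda_k},W^N\},\qquad \psi_k+\lambda_kU=\cav(f_k+\lambda_kU)=\cav(W^N+\lambda_kU).
\end{equation}
\end{lem}
\begin{proof}
By induction, each $f_k$ is bounded and upper semicontinuous, and each $\psi_k$ is continuous. We have $f_{k+1}\le\psi_k$ and $f_{k+1}\le H_{\lambda_k}$, so $f_{k+1}\le f_k$. The function $\psi_k+\lambda_{k-1}U=(\psi_k+\lambda_kU)-\varepsilon U$ is concave and lies above $f_k+\lambda_{k-1}U$, so $\psi_{k-1}\le\psi_k$. Therefore
\[
V=f_{N+1}\le f_N\le\dots\le f_0\le W^N=\psi_0\le\psi_1\le\dots\le\psi_N.
\]
The inequalities $f_{k+1}\le f_k\le W^N\le\psi_k$, together with \eqref{sweep}, give \eqref{ids}.

Next let $m=\min\{1,\kappa\}$. For each $a$, the function $v(\cdot,a)-\kappa\lambda c(\cdot,a)+\lambda U$ is at most $v(\cdot,a)+\lambda[m\,u(\cdot,a)+(1-m)U]$. The latter is convex. By \eqref{lbar}, it is at most $V+\lambda U$ at each $\one_\theta$ when $\lambda\ge\lb$. Hence
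\begin{equation}\label{full}
H_\lambda(\mu)+\lambda U(\mu)\le F_\lambda(\mu):=\sum_\theta\mu(\theta)(V+\lambda U)(\one_\theta)\qquad(\lambda\ge\lb).
\end{equation}
Since $F_{\lb}\le\cav(V+\lb U)$, we obtain $f_N=H_{\lb}$.

Fix $\mu$, and let $k$ be the largest integer in $\{0,\dots,N\}$ with $\psi_k(\mu)=W^N(\mu)$. By \eqref{ids}, $W^N$ satisfies \eqref{B} at $\mu$ with $\lambda=\lambda_k$. If $k=N$, then $W^N(\mu)\ge f_N(\mu)=H_{\lambda_N}(\mu)$. If $k<N$, then $\psi_{k+1}(\mu)>W^N(\mu)\ge f_{k+1}(\mu)$, which forces $f_{k+1}(\mu)=H_{\lambda_{k+1}}(\mu)$. Thus $W^N(\mu)\ge H_{\lambda_k}(\mu)-\kappa C\varepsilon$ in both cases. Adding a constant does not affect \eqref{B}.
\end{proof}

\begin{lem}[Ladders]\label{lem:ladder}
For each $0\le k\le N$ and each $\mu$, there is a splitting of $\mu$ into rungs of height at most $N-k$ whose gain $G$ and expected payoff $X$ to the principal satisfy
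\[
X+\lambda_kG\ge\psi_k(\mu)-r_k,\qquad r_k:=(N-k)\varepsilon\eta C.
\]
\end{lem}
\begin{proof}
For $k=N$, take a splitting that attains $\cav(V+\lb U)(\mu)$, and use rungs of height $0$ with actions that attain $V$.

Assume the claim for some $k\ge1$. We first show that every $\nu$ has a splitting into rungs of height at most $N-k+1$, with payoff $X'$ and gain $G'$, such that
\begin{equation}\label{step}
X'+\lambda_{k-1}G'\ge f_k(\nu)-r_{k-1}.
\end{equation}
Let $\pi$ be the splitting that the claim provides for $k$ and $\nu$, with payoff $X$ and gain $G$. Let $a$ attain $H_{\lambda_k}(\nu)$, and abbreviate $v=v(\nu,a)$ and $c=c(\nu,a)$. By \eqref{sweep},
\[
v-\kappa\lambda_kc\ge f_k(\nu),\qquad X+\lambda_kG\ge f_k(\nu)-r_k.
\]

\emph{Case 1: $c=0$.} Use the single rung $(\nu,a)$ of height $0$. Then $G'=0$ and $X'=v\ge f_k(\nu)$.

\emph{Case 2: $0<\eta c\le G$.} Use the single rung $(\nu,a)$ with splitting $\pi$, run with probability $\rho=\eta c/G$. Then $G'=0$ and $X'=(1-\delta)v+\delta[(1-\rho)X'+\rho X]$. Since $\delta\rho/(1-\delta)=\kappa c/G$,
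\[
X'=\frac{Gv+\kappa cX}{G+\kappa c}=\frac{G(v-\kappa\lambda_kc)+\kappa c\,(X+\lambda_kG)}{G+\kappa c}\ge f_k(\nu)-r_k.
\]

\emph{Case 3: $G<\eta c$.} Use $\pi$ itself. Then $X+\lambda_{k-1}G\ge f_k(\nu)-r_k-\varepsilon\eta C=f_k(\nu)-r_{k-1}$.

This proves \eqref{step}. Now split $\mu$ so as to attain $\cav(f_k+\lambda_{k-1}U)(\mu)$, and follow each realization $\nu$ with the splitting just constructed. Gains add under composition, so the result satisfies the claim for $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Part (c) is Lemma~\ref{lem:ladder} with $k=0$. Together with Lemma~\ref{lem:upper}, it gives
\begin{equation}\label{sandwich}
W^N-\lb C\eta\le W_\delta\le f\qquad\text{for every priced }f.
\end{equation}
Given $\kappa$, neither $W^N$ nor the set of priced functions depends on $\delta$. Letting $\delta\to1$ yields $W^N\le f$. By Lemma~\ref{lem:sweep}, then, $W^N\le W^M+\kappa C\lb/M$ for all $N$ and $M$. So the continuous concave functions $W^N$ converge uniformly. Their limit $W$ satisfies (b) and lies below every priced function.

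To see that $W$ is priced, fix $\mu$ and take a convergent subsequence of the prices in Lemma~\ref{lem:sweep}. Condition \eqref{A} passes to the limit because $H_\lambda(\mu)$ is continuous in $\lambda$. Condition \eqref{B} does so because $\cav$ is nonexpansive. Finally, (a) follows from \eqref{sandwich} with $f=W$ and $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $\Psi_\lambda:=\Phi_\lambda-\lambda U$. At each belief this is the maximum of $\E W+\lambda G$ over splittings with gain $G$. So it is continuous and nondecreasing in $\lambda$, with $\Psi_0=W$. The set $R_\lambda=\{\Psi_\lambda\le H_\lambda\}$ therefore decreases in $\lambda$. It is closed because $H_\lambda$ is upper semicontinuous and $\Psi_\lambda$ is continuous in the belief.

Fix $\lambda$. Since $W$ does not depend on the choice of $\lb$, we may assume $\lb\ge\lambda$. Let $N\to\infty$ and $\lambda_k\to\lambda$ in \eqref{sweep} and \eqref{ids}. All terms converge uniformly, which gives
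\begin{equation}\label{limit}
\min\{H_\lambda,\Psi_\lambda\}=\min\{H_\lambda,W\},\qquad\Phi_\lambda=\cav\big(\min\{H_\lambda,W\}+\lambda U\big).
\end{equation}

(a) By the first identity and $W\le\Psi_\lambda$, we have $\Psi_\lambda=W\le H_\lambda$ on $R_\lambda$, and $H_\lambda\le W$ off $R_\lambda$. If $I(\mu)<\infty$, continuity in $\lambda$ gives $\Psi_{I(\mu)}(\mu)=W(\mu)=H_{I(\mu)}(\mu)$. If $I(\mu)=\infty$, then $W(\mu)\le V(\mu)$, while $W\ge V$ always.

(b) We have just shown the first assertion. For the second, take a splitting that attains the concavification in \eqref{limit}. The function $\Phi_\lambda$ is concave and lies above $\min\{H_\lambda,W\}+\lambda U$, so the two agree at every realization. Every realization therefore lies in $R_\lambda$, and the splitting attains $\Phi_\lambda(\mu)$. Taking $\mu=\one_\theta$ shows that $\one_\theta\in R_\lambda$.

(c) Here $H_\lambda+\lambda U=\max_a\{v(\cdot,a)+\kappa\lambda u(\cdot,a)\}+(1-\kappa)\lambda U$ is convex. The complement of $R_\lambda$ is thus the set where a concave function is positive.
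\end{proof}

\section{Proof for the Commitment Application}\label{app:commit}

\subsection{Proof of Theorem~\ref{thm:commit}(a)}

In any equilibrium the agent best responds to the principal's strategy. The outcome is therefore implementable, and she earns at most $W_\delta(\mu)$. We now prove the lower bound. The rate follows on taking $N=\lceil(1-\delta)^{-1/2}\rceil$.

\paragraph{Step 1: Default equilibria.} We use the following theorem of Harris, Reny and Robson (1995). Consider a multistage game with finitely many players who observe all earlier moves. Suppose that feasible sets are nonempty, compact and continuous in the history, that Nature's moves are weakly continuous in the history, and that payoffs are bounded and continuous in the product topology. Then the game has a subgame-perfect equilibrium once a public randomization device is added to each stage.

In our game, only the lower hemicontinuity of the set of experiments needs comment. If $\nu^i\to\nu$, we can write $\nu^i=(1-s_i)\nu+s_i\tilde\nu^i$ with beliefs $\tilde\nu^i$ and $s_i\to0$. Mixing any experiment at $\nu$ with a mass $s_i$ at $\tilde\nu^i$ gives the required sequence.

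Any equilibrium can be modified, without lowering the principal's payoff, so that it ignores the initial public draw and her first experiment is deterministic. To do so, select a draw and an experiment at which her conditional payoff is at least its mean. We apply this normalization throughout.

For each belief $\nu$, fix such an equilibrium $\sigma^\nu$, and let $d(\nu)$ be her payoff in it. If she chooses any experiment at $\nu$ and play then follows $\sigma^\nu$, she earns at most $d(\nu)$. In every equilibrium from $\nu$ the agent earns at least $U(\nu)$, since he can repeat one action forever.

\paragraph{Step 2: From rungs to equilibria.} Consider a rung $(\nu,a)$ of height $j$ with payoff $\hat w$. We claim that some equilibrium from $\nu$ gives the principal at least $\hat w-j(1-\delta)D$. In the profiles below, any deviation by the principal at belief $\nu$ is followed by $\sigma^\nu$, as if it had been her first move there.

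Suppose $j=0$. If $d(\nu)\ge v(\nu,a)$, use $\sigma^\nu$. Otherwise let the principal stay silent and the agent take $a$, whatever he has done before. Neither player gains from deviating.

Suppose $j\ge1$. The rung's splitting has gain $G$ and is run with probability $\rho=\eta c(\nu,a)/G$. By induction, each of its realizations has an equilibrium that loses at most $(j-1)(1-\delta)D$. Define a profile with two phases, starting at \emph{rest}.
\begin{itemize}
\item At \emph{rest}, the principal discloses nothing.
\item At \emph{pay}, she chooses a compound experiment. With probability $1-\rho$ it discloses nothing. With probability $\rho$ it runs the rung's splitting, followed by the first experiment of the realized rung's equilibrium, and that equilibrium then governs play. If several branches yield the same posterior, the public device selects among them with the correct conditional probabilities.
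\item When nothing is disclosed, the agent takes $a$ and the next phase is \emph{pay}. If he takes another reversible action instead, the next phase is \emph{rest}.
\end{itemize}

The agent's value $y$ when asked to take $a$ satisfies
\[
y\ge(1-\beta)u(\nu,a)+\beta\big[(1-\rho)y+\rho(U(\nu)+G)\big].
\]
Since $\beta\rho G=(1-\beta)c(\nu,a)$, it follows that $y\ge U(\nu)$. A one-shot deviation to a reversible action $b$ yields $(1-\beta)u(\nu,b)+\beta y\le y$. An irreversible action yields at most $U(\nu)$. So he does not deviate.

Let $w$ and $w^+$ be the principal's values at \emph{rest} and at \emph{pay}. They satisfy $w=(1-\delta)v(\nu,a)+\delta w^+$, so $|w-w^+|\le(1-\delta)D$. The induction hypothesis gives $w\ge\hat w-(j-1)(1-\delta)D$. If $\min\{w,w^+\}\ge d(\nu)$, the profile is an equilibrium by the one-shot deviation principle. Otherwise $d(\nu)>w-(1-\delta)D\ge\hat w-j(1-\delta)D$, and we use $\sigma^\nu$. This proves the claim.

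\paragraph{Step 3: The initial splitting.} Take the ladder of Theorem~\ref{thm:value}(c). Compose its initial splitting with the equilibria from Step~2, and follow any initial deviation with $\sigma^\mu$. This profile gives the principal at least $W^N(\mu)-\lb C\eta-N(1-\delta)D$. Either it is an equilibrium, or $\sigma^\mu$ gives her more. Theorem~\ref{thm:value}(b) completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:commit}(b)}

Call $\nu$ \emph{tight} if some implementable law from $\nu$ has a deterministic first action $a_\nu$ and payoffs $(U(\nu),W_\delta(\nu))$. Apply Lemma~\ref{lem:decomp} to an optimal law at $\mu$. Each component must be optimal at its own belief, so $\mu$ has a splitting into tight beliefs with $\E W_\delta=W_\delta(\mu)$. Choose the trivial splitting when $\mu$ is tight.

If $\nu$ is tight and $a_\nu$ is reversible, apply Lemma~\ref{lem:decomp} after $a_\nu$. This gives a splitting $\pi_\nu$ with gain $\eta c(\nu,a_\nu)$. Each component is again optimal. Otherwise we could replace it by an optimal law, which would raise the principal's payoff without lowering the agent's. So $\pi_\nu$ is supported on tight beliefs, and $W_\delta(\nu)=(1-\delta)v(\nu,a_\nu)+\delta\E_{\pi_\nu}W_\delta$. If $a_\nu$ is irreversible, let $\pi_\nu$ be trivial.

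At every belief $\mu$, the principal offers the following contract. She splits $\mu$ into tight beliefs as above. At $\nu$ she runs $\pi_\nu$ if the agent takes $a_\nu$, and discloses nothing otherwise. The agent takes $a_\nu$, which gives him $U(\nu)$. Any other action either ends the game or leaves him at the tight belief $\nu$, and so gives him at most $U(\nu)$. After any other contract, he chooses a best action given these continuation values. The principal earns $W_\delta(\mu)$. A one-shot deviation by her produces an implementable law, and so is unprofitable.\qed

\section{Proofs for the Remaining Applications}\label{app:apps}

\subsection{Proof of Theorem~\ref{thm:binary}}

\paragraph{Uniqueness.} Suppose that a concave function on $[0,1]$ is at least $s>0$ somewhere. A uniform perturbation of size $e<s$ moves each endpoint of the set where it is positive inward by at most $e/s$. Apply this to $\ell-g_\lambda$, and then with the two functions exchanged. The endpoints of $J$ are thus locally Lipschitz in $(\ell,\lambda)$ on the open set where $J\ne\emptyset$. They are distinct and $U$ is Lipschitz, so $\chi$ is locally Lipschitz there. The equation therefore has at most one solution.

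\paragraph{A solution.} Let $O_\lambda:=[0,1]\setminus R_\lambda$. By Theorem~\ref{thm:index}, these sets are open intervals in $(0,1)$ and increase in $\lambda$. The set $\{(\lambda,\mu):\mu\in O_\lambda\}$ is open, since $\Phi$ and $g$ are jointly continuous.

Let $\lambda'<\lb$ satisfy \eqref{lbar}. By \eqref{full}, \eqref{limit} and $W\ge V$, we have $\Phi_\lambda=F_\lambda\ge g_\lambda$ for $\lambda\ge\lambda'$. Since $U$ is convex and not affine, $F_\lambda-\lambda U$ is strictly increasing in $\lambda$ on $(0,1)$. Hence $O_{\lb}=(0,1)$. Put $\lambda_*:=\inf\{\lambda:O_\lambda\ne\emptyset\}<\lb$.

Fix $\lambda>\lambda_*$ and write $O_\lambda=(p_\lambda,q_\lambda)$. By Theorem~\ref{thm:index}(b), the concave function $\Phi_\lambda$ is affine on $[p_\lambda,q_\lambda]$. Let $\ell_\lambda$ be its affine extension. The concave function $\ell_\lambda-g_\lambda$ is positive on $O_\lambda$ and zero at both endpoints, so $J(\ell_\lambda,\lambda)=O_\lambda$. Any two points of $O_\lambda$ remain in $O_{\tilde\lambda}$ for nearby $\tilde\lambda$, so $\ell_\lambda$ is continuous in $\lambda$.

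We have $\Phi_\lambda=W+\lambda U$ at $p_\lambda$ and $q_\lambda$. Splitting $\mu\in O_\lambda$ into these two beliefs gives, for $\tilde\lambda$ near $\lambda$,
\[
\ell_{\tilde\lambda}(\mu)=\Phi_{\tilde\lambda}(\mu)\ge\ell_\lambda(\mu)+(\tilde\lambda-\lambda)\,\chi(\ell_\lambda,\lambda)(\mu).
\]
The same inequality holds with $\lambda$ and $\tilde\lambda$ exchanged. By continuity of $\chi$, the function $\ell_\lambda$ solves the differential equation. If $\lambda_*>0$, then $O_{\lambda_*}=\emptyset$ by openness. In that case $\max(\ell_\lambda-g_\lambda)\to0$ as $\lambda\downarrow\lambda_*$, so the solution cannot be continued.

\paragraph{The value.} Concavity gives $W+\lambda U\le\Phi_\lambda\le\ell_\lambda$, with equality at $p_\lambda$ and $q_\lambda$. These endpoints move continuously and start at $0$ and $1$. So any belief that is never an endpoint lies in $O_\lambda$ for all $\lambda>\lambda_*$. At such a belief, $\ell_\lambda-\lambda U=\Psi_\lambda\to\Psi_{\lambda_*}$ as $\lambda\downarrow\lambda_*$. Finally, $\Psi_{\lambda_*}=W$, because either $\lambda_*=0$ or $R_{\lambda_*}=[0,1]$.\qed

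\subsection{Proof of Theorem~\ref{thm:ads}}

Let $f$ be the claimed value. By Theorem~\ref{thm:value}, it suffices to show that $f$ is priced and is the limit of payoffs of paid-up plans. Put $\zeta:=\eta(1-\alpha)$, so that $\delta=(1+\zeta/\gamma)^{-1}$. Condition \eqref{pay} requires a gain of $\zeta U$ for the sponsored version of a likeliest category.

\paragraph{The case $\gamma\le1$.} At $\mu$, take $\lambda=U(\mu)^{1/\gamma-1}/\gamma$. Then $H_\lambda(\mu)=f(\mu)$. The concave function $s\mapsto1-s^{1/\gamma}+\lambda s$ is maximized at $s=U(\mu)$. So $\mu$ maximizes $f+\lambda U$, and \eqref{B} holds.

If $(1+\zeta)U(\mu)\le1$, each segment from $\mu$ to a vertex $\one_\theta$ contains a belief $\mu+s_\theta(\one_\theta-\mu)$ at which $U$ equals $(1+\zeta)U(\mu)$. Weights proportional to $\mu(\theta)/s_\theta$ make these beliefs a splitting of $\mu$. Repeating this step pays for $T=\lfloor-\log x_1/\log(1+\zeta)\rfloor$ sponsored choices, and $1-\delta^T\to1-x_1^{1/\gamma}$.

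\paragraph{The case $\gamma\ge1$: attainment.} Since $0\le z_j\le x_j$, the function $f$ is continuous. So is $W$, and we may assume $x_n>0$. Define
\[
m(s):=\#\{j:x_j>s\},\qquad\tau(y):=\frac1\gamma\int_y^{x_1}\frac{m(s)-1}{s}\,ds,\qquad b_j:=\frac{j\gamma}{\gamma+j-1}.
\]
For $\zeta<1$, let $y_0=x_2$ and define $y_{t+1}$ by $\int_{y_{t+1}}^{y_t}(m(s)-1)\,ds=\zeta y_t$. Then $(1-\zeta)y_t\le y_{t+1}<y_t$.

Given $\theta$, the platform draws $\xi$ uniformly from $[0,\mu(\theta)]$. It announces $\theta$ in the first period $T$ with $y_T<\xi$, and until then the consumer makes sponsored choices. The unnormalized belief after silence is $(\min\{\mu(\theta),y_t\})_\theta$, whose largest entry is $y_t$. The unnormalized gain from the next signal is $\int_{y_{t+1}}^{y_t}m(s)\,ds+y_{t+1}-y_t=\zeta y_t$. So the plan is paid up.

Each increment $\tau(y_{t+1})-\tau(y_t)$ lies between $\zeta/\gamma$ and $\zeta/(\gamma(1-\zeta))$. Hence $\delta^T\to e^{-\tau(\xi)}$. As $\xi$ has density $m$, the payoff converges to $1-L$, where
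\[
L:=\int_0^{x_1}m(y)e^{-\tau(y)}\,dy=\sum_{j=1}^nb_j(z_j-z_{j+1}).
\]
The last equality uses $z_j=x_je^{-\tau(x_j)}$ and $m\,e^{-\tau}=b_m\,\frac{d}{dy}\big(ye^{-\tau(y)}\big)$. This shows that $W\ge f\ge0$.

\paragraph{The case $\gamma\ge1$: prices.} Put $e_j:=(\gamma-1)/(\gamma+j-1)$, so that $b_j=\gamma(1-e_j)$ and
\[
L=x_1+\gamma\sum_{j\ge2}(e_{j-1}-e_j)z_j.
\]
Each $z_j$ is the perspective of a product of negative powers. So $L$ is convex and homogeneous of degree one on the positive orthant. Its partial derivatives are $L_1=1$ and
\[
x_jL_j=M_j:=\sum_{i\ge j}e_i(z_i-z_{i+1})\qquad(j\ge2).
\]
Fix an ordered belief $x$ with $x_n>0$. The sequences $z_j$ and $e_j$ are nonincreasing, so $0\le M_j\le e_jz_j$. For $2\le j<n$, put $r=x_{j+1}/x_j$. Then $z_{j+1}\le rz_j$, and
\[
rM_j-M_{j+1}=re_j(z_j-z_{j+1})-(1-r)M_{j+1}\ge(1-r)(e_j-e_{j+1})z_{j+1}\ge0.
\]
Thus $L_2\ge\dots\ge L_n$. Take $\lambda:=1-L_2$, which satisfies $1\ge\lambda\ge1-e_2\ge1/\gamma$.

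On ordered beliefs, $f+\lambda U$ equals the concave homogeneous function $\sum_jx_j-L+\lambda x_1$. Its gradient at $x$ is $\omega=(\lambda,1-L_2,\dots,1-L_n)$, whose entries are nondecreasing. For any belief $\nu$ with decreasing rearrangement $\nu^\downarrow$, concavity and the rearrangement inequality give
\[
(f+\lambda U)(\nu)\le\omega\cdot\nu^\downarrow\le\omega\cdot\nu,
\]
with equality at $\nu=x$. This proves \eqref{B}.

For \eqref{A}, use $z_2=x_2$ to write
\[
\gamma\lambda x_2=\gamma(z_2-M_2)=\sum_{j\ge2}b_j(z_j-z_{j+1})=L-(x_1-x_2).
\]
Since $\gamma\lambda\ge1$, it follows that $\gamma\lambda x_1\ge L$. Hence $f(x)\ge\max\{0,1-\gamma\lambda x_1\}=H_\lambda(x)$. These prices lie in $[0,1]$, so \eqref{A} and \eqref{B} extend to boundary beliefs by continuity.\qed

\end{document}
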